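\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,latexsym,fullpage,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}{\noindent{\bf Proof:} }{\hspace*{\fill}$\Box$\vspace{2mm}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title{\LARGE\bf Hole-Free Cartograms with Seven-Sided Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cartogram of a vertex-weighted planar graph is a tiling by simple polygons,
one per vertex, in which shared boundaries encode the edges and areas encode
the weights. Alam, Biedl, Felsner, Kaufmann, Kobourov and Ueckerdt proved that
every inner triangulated planar graph has a cartogram with 8-sided rectilinear
polygons. They asked whether 7 sides are enough when the polygons need not be
rectilinear. Until now 7 sides were known to suffice only if holes may be left
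between the polygons.

We answer the question affirmatively. For any positive weights, any triangle of
the right area can be tiled by polygons that realize all adjacencies and all
areas exactly, each having at most 7 sides and at most one reflex corner. This
matches the known lower bound. One combinatorial layout, computable in linear
time, serves for all weights, and rational input can be realized with rational
coordinates. The coordinates come from a fixed-point argument, for which we
have no polynomial-time algorithm.
\end{abstract}

\section{Introduction}

A planar graph can be drawn as a map: each vertex becomes a polygon, and each
edge becomes a piece of border common to two polygons. If the vertices carry
weights, such as the populations of countries or the sizes of the modules on a
chip, one can also ask that the area of each polygon be the weight of its
vertex. Such a contact representation is called {\em proportional}. If moreover
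the polygons leave no {\em holes} between them, we call it a {\em cartogram}.

The usual measure of quality is the {\em polygonal complexity}, the largest
number of sides of any polygon in the map. Prescribed areas and the absence of
holes both make it harder to keep this number small. A further useful property
is {\em area-universality}: one combinatorial layout can be adjusted to every
choice of weights, so that maps of different data look alike.

In this paper we determine the worst-case polygonal complexity of cartograms
when the slopes of the sides are unrestricted, and we attain it with an
area-universal layout.

\subsection{Related Work}

Unless stated otherwise, the graphs below are inner triangulated and have a
simple outer face.

Most results concern rectilinear polygons. Here 8 sides can be necessary even
without weights~\cite{YS93}. With weights, the first constant bound was
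40~\cite{BMS09}. It was lowered to 34~\cite{KN07}, to 12~\cite{BR11}, to
10~\cite{ABFGKK13}, and finally to 8 by Alam {\em et al.}~\cite{ABFKKU13}.
Their construction starts from a contact system of T-shapes and splits each
polygon into four rectangles. It then applies the theorem that a rectangular
layout is area-universal when all its maximal segments are
one-sided~\cite{EMSV12}; see also~\cite{WKC88,Fel14}. The layout is found in
linear time and the coordinates by numerical iteration.

For arbitrary slopes and no weights, the optimal complexity is 6, and it is
attained by a tiling of a triangle with convex polygons~\cite{DGHKK12}. With
weights, 7 sides are sometimes needed~\cite{Uec12}, and convex polygons do not
always suffice~\cite{ABFKK12}. The matching upper bound of 7 was proved
in~\cite{ABFKK12} for representations with holes. Without holes, the best
general bound we know of is the bound of 8 inherited from the rectilinear case.
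Whether it can be lowered to 7 is the closing question of~\cite{ABFKKU13}.

Prescribed areas have also been studied for the faces of a drawn graph. They
can be realized with straight edges for plane cubic graphs~\cite{Tho92}, and
with one bend per edge for all plane graphs~\cite{Kle18}. Applied to the dual
graph, these results give polygons whose complexity is bounded only in terms
of the vertex degrees.

\subsection{Our Results}

We show that every inner triangulated planar graph with a simple outer face
has, for all weights, a cartogram of complexity at most 7
(Theorem~\ref{thm:main}). This improves the bound of~\cite{ABFKKU13}, removes
the holes from the bound of~\cite{ABFKK12}, and is optimal. Each polygon has at
most one reflex corner, and the union of the polygons is a prescribed triangle.
The layout is area-universal and can be computed in linear time. We also show
that rational input admits rational coordinates (Theorem~\ref{thm:rational}).

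Several ingredients come from earlier work. Giving each vertex three contacts
of its own is the principle behind Schnyder realizers~\cite{Sch90} and the
triangle and T-shape representations of~\cite{FMR94}. Our decomposition of the
graph is modelled on the extremal Schnyder realizers studied in~\cite{Bre00},
although the proofs do not use realizers. Polygons with a reflex corner are
used to control areas in~\cite{ABFKK12}. From~\cite{ABFKKU13} we take the plan
of handing leftover regions to neighboring vertices and of distributing each
weight among simple pieces. What is new is a layout obtained by cutting convex
polygons only, and a proof of its area-universality, to which the theory of
rectangular layouts does not apply.

\section{Preliminaries}

All graphs are simple. A plane graph is {\em inner triangulated} if all its
bounded faces are triangles. Its outer face is {\em simple} if it is bounded by
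a cycle. A {\em corner} of a polygon is a boundary point with interior angle
different from $\pi$, and it is {\em reflex} if the angle exceeds $\pi$. A
polygon has as many sides as corners.

A {\em contact representation} of $G=(V,E)$ is a family of simple polygons
$P_v$, $v\in V$, with disjoint interiors, such that $P_u$ and $P_v$ share a
segment of positive length exactly when $uv\in E$. It is {\em proportional} for
$w:V\to\mathbb{R}^+$ if $\area(P_v)=w(v)$ for all $v$. It is a {\em cartogram
in $\Delta$} if, in addition, the union of the polygons is $\Delta$. For points
$a,b$ we write $[a,b]_\lambda=(1-\lambda)a+\lambda b$.

Every planar graph with at least three vertices is an induced subgraph of a
maximal planar graph. Indeed, add edges until the graph is maximal planar,
subdivide the added edges, and put into each non-triangular face a new vertex
joined to all vertices of that face.

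\subsection{Two Known Results}

The first result is the Poincar\'e--Miranda theorem. It is the only outside
tool needed for the upper bound.

\begin{lemma}[see \cite{Kul97}]\label{lem:PM}
Let $g=(g_1,\dots,g_N):[0,1]^N\to\mathbb{R}^N$ be continuous. Suppose that for
each $j$ we have $g_j(\theta)\le0$ whenever $\theta_j=0$, and
$g_j(\theta)\ge0$ whenever $\theta_j=1$. Then $g(\theta)=0$ for some
$\theta\in[0,1]^N$.
\end{lemma}

The second is the lower bound.

\begin{lemma}[\cite{Uec12}, see also \cite{ABFKK12}]\label{lem:lower}
There is a planar graph with positive vertex weights such that each of its
proportional contact representations, with or without holes, contains a polygon
with at least 7 sides.
\end{lemma}

\section{Cartograms with 7-Sided Polygons}

Throughout this section $G$ is an inner triangulated plane graph with a simple
outer face and $n$ vertices, and $\Delta$ is a triangle. The construction has
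three phases. First we decompose $G$ recursively along cycles. Then we copy the
decomposition geometrically, cutting $\Delta$ into two convex quadrilaterals
per vertex and some triangular gaps; see Figure~\ref{fig:steps}. Finally we
give each gap to a vertex. The positions of the cuts depend on $5n$ parameters.
Every choice of them yields a hole-free representation with at most 7 sides per
polygon, and we show that some choice yields the prescribed areas.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.92,font=\small]
\begin{scope}
\filldraw[fill=gray!25] (0.14,1.36)--(0.07,1.78)--(2.1,3.2)--(2.9,3.2)--cycle;
\draw[thick] (1.5,0)--(0.2,1)--(0,2.2)--(0.8,3.2)--(4.2,3.2)--cycle;
\draw[dashed] (0.07,1.78)--(2.9,3.2);
\node[below] at (1.5,0) {$a_0$};
\node[below left] at (0.3,1.05) {$a_{i-1}$};
\node[above left] at (0.05,2.1) {$a_i$};
\node[above] at (0.8,3.2) {$a_k$};
\node[above] at (4.2,3.2) {$q$};
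\node[left] at (0.14,1.33) {$p$};
\node[left] at (0.07,1.8) {$p'$};
\node[above] at (2.1,3.2) {$s'$};
\node[above] at (2.9,3.2) {$s$};
\node at (0.8,2.75) {$C'$};
\node at (1.7,1.4) {$C''$};
\node at (2,-0.9) {(a)};
\end{scope}
\begin{scope}[xshift=6.2cm]
\filldraw[fill=gray!25] (0,2.2)--(0.8,3.2)--(4.2,3.2)--(2.985,1.76)--cycle;
\draw[thick] (1.5,0)--(0.2,1)--(0,2.2)--(0.8,3.2)--(4.2,3.2)--cycle;
\draw[dashed] (0,2.2)--(4.2,3.2);
\node[below] at (1.5,0) {$a_0$};
\node[left] at (0,2.2) {$a_{k-1}$};
\node[above] at (0.8,3.2) {$a_k$};
\node[above] at (4.2,3.2) {$q$};
\node[right] at (2.985,1.7) {$q'$};
\node at (1.4,1.2) {$C'$};
\node at (2,-0.9) {(b)};
\end{scope}
\begin{scope}[xshift=11.8cm]
\filldraw[thick,fill=gray!25] (0,0.4)--(0,1)--(1.5,3.2)--(2.2,3.2)--(0.88,1.52)
  --(3.6,1.3)--(3.4,0.3)--cycle;
\draw[dotted,thick] (0,0.4)--(0.88,1.52);
\node[left] at (0,0.4) {$p$};
\node[left] at (0,1) {$p'$};
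\node[above] at (1.5,3.2) {$s'$};
\node[above] at (2.2,3.2) {$s$};
\node at (1.3,1.7) {$z$};
\node at (1.3,2.45) {$B_v$};
\node at (2.1,0.9) {$W_v$};
\node at (1.8,-0.9) {(c)};
\end{scope}
\end{tikzpicture}
\caption{\small\sf (a) A split step cuts out a bar. (b) A close step cuts off a
wedge. The dashed diagonals are used in Section~\ref{sec:universal}.
(c) The bar and the wedge of a vertex share the corner $p$.}
\label{fig:steps}
\end{figure}

\subsection{Decomposing the Graph}

Let $u_1,\dots,u_m$ be the outer cycle of $G$. Surround $G$ by a new triangle
$\bar x\bar t\bar r$. Join $\bar x$ to $u_m$ and $u_1$, join $\bar t$ to $u_1$
and $u_2$, and join $\bar r$ to $u_2,\dots,u_m$. The result is a maximal plane
graph $G^+$ whose inner vertices induce $G$.

Let $C=(x_1,\dots,x_k;t,r)$, with $k\ge1$, be a cycle of $G^+$ whose vertices
are listed in cyclic order. We call $C$ {\em admissible} if every chord drawn
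inside $C$ is incident to $r$. The path $x_1,\dots,x_k$ is the {\em chain} of
$C$, and the vertices $x_2,\dots,x_k$ are {\em active} in $C$.

We build a rooted tree of admissible cycles, with root
$(\bar x;\bar t,\bar r)$. Given $C$, consider the face inside $C$ that contains
the edge $x_kt$, and let $v$ be its third vertex. We cannot have $v=x_j$ with
$j<k$, because $x_jt$ would be a chord inside $C$ that avoids $r$. So exactly
one of the following steps applies.

\begin{description}
\item[Stop.] If $v=r$ and $k=1$, then $C$ bounds a face. It is a leaf of the
tree.
\item[Close $x_k$.] If $v=r$ and $k\ge2$, then $C$ has the single child
\[C'=(x_1,\dots,x_{k-1};x_k,r).\]
\item[Split at $v$.] If $v$ lies strictly inside $C$, let $i$ be the least
index such that $v$ is adjacent to $x_i$. The first and second child of $C$ are
\[C'=(x_i,\dots,x_k;t,v)\qquad\text{and}\qquad C''=(x_1,\dots,x_i,v;t,r).\]
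\end{description}

\begin{lemma}\label{lem:tree}
All children are admissible and the tree is finite. Moreover:
\begin{enumerate}
\item[(a)] Each vertex $v$ of $G$ is split at exactly once and closed exactly
once. It is active precisely along the path from the second child of its split
to the node that closes it. The vertices $\bar x,\bar t,\bar r$ are never split
at or closed.
\item[(b)] Each edge of $G$ is the edge $vx_i$ or $vt$ of a split step, or the
edge $x_kr$ of a close step.
\item[(c)] The tree can be computed in $O(n)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
A chord inside a child is either a chord inside $C$, and hence incident to $r$,
or it is incident to the new vertex $v$ of a split. This settles admissibility
for a close step. It also settles it for the first child of a split, which does
not contain $r$ and in which $v$ has the role of $r$. A chord of the second
child that contains $v$ but not $r$ would join $v$ to some $x_j$ with $j<i$,
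contrary to the choice of $i$. Each child encloses fewer faces than its parent,
so the tree is finite.

A vertex strictly inside $C$ is either split at in $C$ or lies strictly inside
exactly one child. Likewise, an edge strictly inside $C$ is either named in~(b)
for the step at $C$ or lies strictly inside exactly one child. Nothing lies
strictly inside a leaf. This proves~(b), and it shows that the vertices split
at are those of $G$, once each.

In a split, the vertices $x_2,\dots,x_i$ stay active in $C''$ only, and
$x_{i+1},\dots,x_k$ stay active in $C'$ only. The only new active vertex is
$v$, in $C''$. In a close step $x_k$ ceases to be active and the other active
vertices stay active. The root and the leaves have no active vertices. This
proves~(a).

For~(c), give $\bar x$ level $0$. In a split, store the edge $vx_i$ with $v$,
and give $v$ the level of $x_i$ plus one. Then levels increase along every
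chain, and the stored edge of $x_j$ leads to $x_{j-1}$ for $j\ge2$. We
represent a cycle by $x_1,x_k,t,r$ and a pointer to the inner side of the edge
$x_kt$. Finding $v$ and performing a stop or close step take constant time. In
a split, all neighbors of $v$ lie on or inside $C$, and those strictly inside
have no level yet. Hence $x_i$ is the neighbor of least level other than $t$
and $r$, and it is found in time $O(\deg v)$. By~(a) the total time is linear.
\end{proof}

\subsection{Cutting the Triangle}

To each node $C=(x_1,\dots,x_k;t,r)$ we assign a {\em cell} $K(C)$. It is a
convex polygon with $k+2$ corners $a_0,\dots,a_k,q$, in this cyclic order. Its
sides are labelled by the vertices of $C$: the side $a_{j-1}a_j$ by $x_j$, the
side $a_kq$ by $t$, and the side $qa_0$ by $r$. The cell of the root is
$\Delta$. The other cells are defined from the top down.

\begin{description}
\item[Stop.] The triangle $K(C)$ is not cut further. We call it a {\em gap}.
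\item[Close $x_k$.] Take a parameter $\gamma\in(0,1)$ and put
$q'=[q,a_0]_\gamma$. The {\em wedge} of $x_k$ and the cell of the child are
\[W_{x_k}=a_{k-1}\,a_k\,q\,q',\qquad K(C')=a_0\cdots a_{k-1}\,q'.\]
\item[Split at $v$.] Take parameters $\alpha,\alpha',\beta,\beta'\in(0,1)$ and
put
\[p=[a_{i-1},a_i]_\alpha,\quad p'=[p,a_i]_{\alpha'},\quad
  s=[q,a_k]_\beta,\quad s'=[s,a_k]_{\beta'}.\]
The {\em bar} of $v$ and the cells of the children are
\[B_v=p\,p'\,s'\,s,\qquad K(C')=p'\,a_i\cdots a_k\,s',\qquad
  K(C'')=a_0\cdots a_{i-1}\,p\,s\,q.\]
\end{description}

Each cut joins two boundary points of a convex polygon that do not lie on a
common side; in a close step this uses $k\ge2$. So all the resulting polygons
are convex, and all the listed points are corners of them. A side of a child
that is part of a side of $K(C)$ keeps its label. The new side $a_{k-1}q'$ of a
close step has label $x_k$, and the new sides $s'p'$ and $ps$ of a split have
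label $v$.

The bars, wedges and gaps, together called {\em pieces}, tile $\Delta$. By
Lemma~\ref{lem:tree}(a) each vertex of $G$ has one bar and one wedge, and the
parameters form a vector $\theta\in(0,1)^{5n}$. New points are always marked in
the interior of a side of the current cell, and one side of each cut is taken
by a single piece. Thus the order of the marked points along each cut and along
the boundary of $\Delta$ does not depend on $\theta$, and all these tilings
have the same combinatorial structure.

\subsection{Filling the Gaps}

The root is not a leaf. Neither is the second child of a split, since its chain
has at least two vertices. So each gap belongs to a leaf of one of two kinds:
\begin{itemize}
\item the first child of a split at some vertex $v$, with $i=k$, or
\item the child of a step that closes some vertex $v$, with $k=2$.
\end{itemize}
In both cases we give the gap to $v$, which is one of the three vertices of the
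leaf. A vertex receives at most one gap of each kind. Let $P_v$ be the union of
$B_v$, $W_v$ and the gaps given to $v$; we say that $v$ {\em owns} these
pieces. Let $\Gamma(\theta)$ be the family of all $P_v$.

\begin{lemma}\label{lem:layout}
For every $\theta\in(0,1)^{5n}$, the family $\Gamma(\theta)$ is a contact
representation of $G$ with union $\Delta$. Each $P_v$ has at most 7 sides and
at most one reflex corner.
\end{lemma}

\begin{proof}
We begin with the shape of $P_v$. Let $C$ be the node that splits at $v$, and
use the notation of that step. In $K(C'')$ the side labelled $v$ runs from $p$
to $s$. While $v$ stays active, its side changes only in a split in which $v$
has the role of $x_i$, and then it is replaced by an initial part. So when $v$
is closed, its side is $pz$ for some point $z\ne p$ of $ps$. Thus $pz$ is a
side of $W_v$.

Let $B_v^+$ be $B_v$ together with the gap of the first kind, if $v$ has one.
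In that case $i=k$, and $B_v^+$ is the triangle $p\,a_k\,s$. Let $W_v^+$ be
$W_v$ together with the gap of the second kind, if $v$ has one. In that case
$W_v^+$ is the whole cell in which $v$ is closed, which is a quadrilateral.

In all cases, $B_v^+$ is a convex polygon with at most four corners and with
side $ps$, and $W_v^+$ is a convex quadrilateral with side $pz$. Since
$W_v^+\subseteq K(C'')$, they lie on opposite sides of the line through $p$ and
$s$. Hence they intersect exactly in $pz$, and $P_v=B_v^+\cup W_v^+$ is a
simple polygon. Each corner of $P_v$ is a corner of $B_v^+$ or of $W_v^+$, and
$p$ is a corner of both. So there are at most $4+4-1=7$ corners. Only $p$ and
$z$ could be reflex. The point $p$ is not, because it lies on the boundary of
the convex set $K(C)\supseteq P_v$.

We turn to the contacts. The following holds by induction from the root:
\begin{quote}
$(*)$ A side of a cell with label $\bar x$, $\bar t$ or $\bar r$ lies on the
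boundary of $\Delta$. A side with label $y\in V$ is contained in a side of
$B_y$ or $W_y$, and this piece lies outside the cell.
\end{quote}
In a split, $B_v$ runs along the sides labelled $x_i$ and $t$. In a close step,
$W_{x_k}$ runs along the side labelled $r$. By $(*)$ and
Lemma~\ref{lem:tree}(b), every edge of $G$ is therefore represented by a
segment of positive length.

Conversely, suppose that two pieces share a segment. The cells of the two
children of a split are disjoint, so the node of one piece is a proper ancestor
of the node of the other. Let $Q$ be the piece of the lower node $D$. The other
piece has no interior point in $K(D)$, so the common segment lies on the
boundary of $K(D)$. By $(*)$, the other piece is owned by the label of a side
of $K(D)$ along which $Q$ runs. In the notation of the step at $D$, this label
is
\begin{itemize}
\item $x_i$ or $t$, if $Q$ is the bar of the vertex split at;
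\item $x_k$, $t$ or $r$, if $Q$ is the wedge of $x_k$;
\item one of the three vertices of $D$, if $Q$ is a gap.
\end{itemize}
In each case the label is equal or adjacent to the owner of $Q$. So there are
no other contacts.
\end{proof}

\subsection{Area-Universality}\label{sec:universal}

We subdivide the pieces into triangles, called {\em tiles}. Each gap is a tile.
In the notation of the steps that create them, a bar and a wedge are divided
into
\[B^1=p\,p'\,s,\qquad B^2=p'\,s'\,s\qquad\text{and}\qquad
  W^1=a_{k-1}\,a_k\,q,\qquad W^2=a_{k-1}\,q\,q'.\]
The formulas for the marked points also make sense when parameters equal $0$ or
$1$. So the three corners of each tile $\tau$, and hence its area
$A_\tau(\theta)\ge0$, are continuous functions on the closed cube $[0,1]^{5n}$.
The identity
\begin{equation}\label{eq:sum}
\sum_\tau A_\tau(\theta)=\area(\Delta)
\end{equation}
holds on the open cube, and by continuity on the closed cube.

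The plan is to find for each parameter two tiles, one that collapses when the
parameter is $0$ and one that collapses when it is $1$. The parameter will be
used to balance these two tiles against each other.

For each node $C$ and each vertex $y$ of $C$ we define the set $S(C,y)$ of
tiles that {\em rest on} the side labelled $y$. The definition proceeds from
the leaves up and does not involve $\theta$.

\begin{description}
\item[Stop.] Each of the three sets $S(C,y)$ consists of the gap.
\item[Close.] Put $S(C,x_j)=S(C',x_j)$ for $j<k$, and
\[S(C,x_k)=S(C,t)=\{W^1\},\qquad S(C,r)=\{W^2\}\cup S(C',r).\]
\item[Split.] Put
\begin{align*}
S(C,x_i)&=S(C'',x_i)\cup\{B^1\}\cup S(C',x_i),\\
S(C,t)&=S(C'',t)\cup\{B^2\}\cup S(C',t).
\end{align*}
Every other vertex $y$ of $C$ lies on exactly one child $D$, and we put
$S(C,y)=S(D,y)$.
\end{description}

By induction, $S(C,y)$ is non-empty, and for all $\theta\in[0,1]^{5n}$ each of
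its tiles has two of its three corners on the side of $K(C)$ labelled $y$. If
that side shrinks to a point, then all tiles of $S(C,y)$ have area zero.

For each parameter $\theta_j$ we now fix two tiles $\tau_j^0$ and $\tau_j^1$
according to the following table. Where the table shows a set, we choose any
one of its tiles.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cl|cl}
\theta_j&\tau_j^0&\text{if }\theta_j=0&\tau_j^1&\text{if }\theta_j=1\\\hline
\alpha &S(C'',x_i)&p=a_{i-1}&B^1      &p=p'=a_i\\
\alpha'&B^1       &p'=p     &S(C',x_i)&p'=a_i\\
\beta  &S(C'',t)  &s=q      &B^2      &s=s'=a_k\\
\beta' &B^2       &s'=s     &S(C',t)  &s'=a_k\\
\gamma &W^2       &q'=q     &S(C',r)  &q'=a_0
\end{array}
\]
The coincidences listed in the table show that, whatever the values of the
other parameters,
\begin{equation}\label{eq:vanish}
\theta_j=0\ \Rightarrow\ A_{\tau_j^0}(\theta)=0
\qquad\text{and}\qquad
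\theta_j=1\ \Rightarrow\ A_{\tau_j^1}(\theta)=0.
\end{equation}
Let $H$ be the graph whose vertices are the tiles and whose edges are the $5n$
pairs $\tau_j^0\tau_j^1$.

\begin{lemma}\label{lem:connected}
The graph $H$ is connected.
\end{lemma}

\begin{proof}
We prove three statements about each node $C=(x_1,\dots,x_k;t,r)$, by induction
from the leaves.
\begin{enumerate}
\item[(i)] For each vertex $y$ of $C$, the set $S(C,y)$ lies in a single
component of $H$. We denote this component by $\langle C,y\rangle$.
\item[(ii)] $\langle C,x_k\rangle=\langle C,t\rangle$ and
$\langle C,x_1\rangle=\langle C,r\rangle$.
\item[(iii)] Every tile created at $C$ or at a descendant of $C$ lies in
$\langle C,y\rangle$ for some vertex $y$ of $C$.
\end{enumerate}
At a leaf there is only one tile, and all three statements are clear.

Suppose that $C$ closes $x_k$. The edge of $\gamma$ joins $W^2$ to $S(C',r)$,
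which gives~(i). We have $\langle C,x_k\rangle=\langle C,t\rangle$ because both
contain $W^1$. Since $k\ge2$, we also have
\[\langle C,x_1\rangle=\langle C',x_1\rangle=\langle C',r\rangle
  =\langle C,r\rangle.\]
For~(iii), the tiles $W^1$ and $W^2$ rest on sides of $K(C)$. The only
component of the form $\langle C',y\rangle$ not yet accounted for is
$\langle C',x_k\rangle$. In $C'$ the vertex $x_k$ has the role of $t$, and
$x_{k-1}$ ends the chain. So (ii) for $C'$ gives
$\langle C',x_k\rangle=\langle C',x_{k-1}\rangle=\langle C,x_{k-1}\rangle$.

Suppose that $C$ splits at $v$. The edges of $\alpha$ and $\alpha'$ join the
three parts of $S(C,x_i)$, and the edges of $\beta$ and $\beta'$ join the three
parts of $S(C,t)$. This gives~(i). It also shows that
$\langle C,y\rangle=\langle D,y\rangle$ whenever $y$ lies on both $C$ and its
child $D$. Therefore
\begin{align*}
\langle C,x_k\rangle&=\langle C',x_k\rangle=\langle C',t\rangle
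  =\langle C,t\rangle,\\
\langle C,x_1\rangle&=\langle C'',x_1\rangle=\langle C'',r\rangle
  =\langle C,r\rangle,
\end{align*}
which is~(ii). For~(iii), the tiles $B^1$ and $B^2$ rest on sides of $K(C)$, so
it remains to consider $\langle C',v\rangle$ and $\langle C'',v\rangle$. In
$C'$ the vertex $v$ has the role of $r$, and $x_i$ begins the chain. In $C''$
the vertex $v$ ends the chain. By~(ii) for the children,
\[\langle C',v\rangle=\langle C',x_i\rangle=\langle C,x_i\rangle
\qquad\text{and}\qquad
\langle C'',v\rangle=\langle C'',t\rangle=\langle C,t\rangle.\]

This completes the induction. At the root $k=1$, so by~(ii) the components of
its three sides coincide. By~(iii) this component contains all tiles.
\end{proof}

\begin{lemma}\label{lem:areas}
Assign to each tile $\tau$ a number $\omega_\tau>0$, such that
$\sum_\tau\omega_\tau=\area(\Delta)$. Then there is a $\theta\in(0,1)^{5n}$
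with $A_\tau(\theta)=\omega_\tau$ for all $\tau$.
\end{lemma}

\begin{proof}
On the closed cube define $\rho_\tau=A_\tau/\omega_\tau\ge0$ and
\[g_j=\rho_{\tau_j^0}-\rho_{\tau_j^1}\qquad(j=1,\dots,5n).\]
These functions are continuous. By~\eqref{eq:vanish}, we have $g_j\le0$ where
$\theta_j=0$, and $g_j\ge0$ where $\theta_j=1$. Lemma~\ref{lem:PM} gives a
point $\theta\in[0,1]^{5n}$ at which all $g_j$ vanish. At this point the ratios
$\rho_\tau$ agree along every edge of $H$, so by Lemma~\ref{lem:connected} they
are all equal. By~\eqref{eq:sum} their common value is $1$. In particular every
tile has positive area, and \eqref{eq:vanish} shows that no parameter equals
$0$ or $1$.
\end{proof}

Given weights $w$ with sum $\area(\Delta)$, divide $w(v)$ equally among the
tiles of $P_v$ and apply Lemma~\ref{lem:areas}. By Lemma~\ref{lem:layout}, the
resulting $\Gamma(\theta)$ is a cartogram for $w$. Its combinatorial structure
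is determined by the tree of Lemma~\ref{lem:tree}, which does not depend on
$w$.

For the lower bound, take the graph of Lemma~\ref{lem:lower} as an induced
subgraph of a maximal planar graph, and give the new vertices weight $1$.
Deleting their polygons from a cartogram leaves a proportional contact
representation of the original graph, so some polygon has at least 7 sides. We
have proved our main theorem.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be an inner triangulated plane graph with a simple outer face.
For every $w:V\to\mathbb{R}^+$ and every triangle $\Delta$ of area
$\sum_{v\in V}w(v)$, the graph $G$ has a cartogram in $\Delta$ in which each
polygon has at most 7 sides and at most one reflex corner. One combinatorial
layout serves for all $w$, and it can be computed in linear time. The number 7
cannot be lowered, even for maximal planar graphs.
\end{theorem}

The theorem also controls the unused area for graphs that are not triangulated.
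Take such a graph as an induced subgraph of a maximal planar graph, give the
new vertices total weight at most $\varepsilon$, and delete their polygons.

\begin{corollary}
For every $\varepsilon>0$, every planar graph with positive vertex weights has
a proportional contact representation of complexity at most 7 that lies in a
triangle and covers all of it except for an area of at most $\varepsilon$.
\end{corollary}

The proof of Lemma~\ref{lem:areas} uses only that area is additive, vanishes on
segments, and depends continuously on the corners of a triangle. The upper
bound of Theorem~\ref{thm:main} therefore remains true when area is replaced by
the integral of any non-negative integrable density on $\Delta$. For
rectangular layouts, a theorem for general densities is due to
Felsner~\cite{Fel14}.

\subsection{Computing the Cartogram}

The point $\theta$ of Lemma~\ref{lem:areas} solves a system of polynomial
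equations and need not be rational. However, a cartogram does not require the
individual tiles to have prescribed areas. This leaves enough freedom to avoid
irrational numbers.

\begin{theorem}\label{thm:rational}
If the weights and the coordinates of the corners of $\Delta$ are rational,
then the cartogram of Theorem~\ref{thm:main} can be chosen as $\Gamma(\theta)$
for a rational vector $\theta$. In particular, all its corners have rational
coordinates.
\end{theorem}

\begin{proof}
Start from the cartogram constructed above. All its tiles, and hence all its
pieces and cells, have rational areas. We show by induction from the leaves
that each node $C$ has an $\varepsilon_C>0$ with the following property. Let
$\tilde K$ be a convex polygon of the same area as $K(C)$, whose corners are
rational and lie within distance $\varepsilon_C$ of the corresponding corners
of $K(C)$. Then there are rational parameters in $(0,1)$, for $C$ and its
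descendants, that cut $\tilde K$ into pieces of the same areas as before.
Applying this at the root with $\tilde K=\Delta$ proves the theorem.

For a leaf there is nothing to show. Otherwise let the corners of $\tilde K$ be
within distance $\varepsilon$ of those of $K(C)$. We use the usual names for
the points of $\tilde K$.

In a close step, the area of the child's cell is an affine function of $\gamma$
with slope $-\area(a_{k-1}\,q\,a_0)\ne0$. Choose $\gamma$ so that this function
takes the value $\area(K(C'))$.

In a split, first choose rational $\alpha,\alpha'\in(0,1)$ within $\varepsilon$
of their old values. The area of the second child's cell is then an affine
function of $\beta$ with slope $\area(p\,q\,a_k)\ne0$. Choose $\beta$ so that
it takes the value $\area(K(C''))$. After that, the area of the first child's
cell is an affine function of $\beta'$ with slope $-\area(p'\,s\,a_k)\ne0$.
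Choose $\beta'$ so that it takes the value $\area(K(C'))$.

Each of these linear equations has rational coefficients, so its solution is
rational. The coefficients depend continuously on the data, so the solutions
tend to the old parameter values as $\varepsilon\to0$. For small enough
$\varepsilon$ they lie in $(0,1)$, and the new cells of the children satisfy
the induction hypothesis. The wedge or bar has its old area by subtraction.
\end{proof}

An exact cartogram can thus be found by enumerating rational vectors $\theta$
and checking the areas. This search terminates, but we have no polynomial bound
on its running time or on the size of the coordinates. The linear time bound of
Theorem~\ref{thm:main} applies to the combinatorial layout only.

\section{Conclusion and Open Problems}

We showed that 7 is the worst-case polygonal complexity of cartograms of inner
triangulated planar graphs, which answers the question of Alam
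{\em et al.}~\cite{ABFKKU13}. Forbidding holes therefore costs nothing in the
worst case, while requiring rectilinear polygons costs exactly one side.

The main remaining problem is algorithmic. Can a 7-sided cartogram be computed
in polynomial time? Exact cartograms with 10 sides can be computed in linear
time~\cite{ABFGKK13}. A first step would be to decide whether the point
$\theta$ in Lemma~\ref{lem:areas} is unique.

Our cartograms fill a triangle, whereas those of~\cite{ABFKKU13} fill a
rectangle. The proof of Lemma~\ref{lem:connected} needs the root cell to have
three sides, and we do not know whether 7 sides always suffice when the union
of the polygons must be a rectangle. It would also be of interest to bound the
minimum feature size of 7-sided cartograms in terms of the weights.

\end{document}
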